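\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\hy}{\mathsf y}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{predl}[theorem]{Proposition}

\begin{document}
\title{Horocyclic chaos: the exact rate and the threshold for cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How quickly do raising operators spread an eigenfunction over a hyperbolic surface? We show that, on a compact surface, every magnetic eigenfunction of degree $\tau$ and eigenvalue $\lambda$ is equidistributed in phase space with error $O\big(((1+\sqrt{|\lambda|})/\tau)^{\theta}\big)$. Here $\theta\le1/2$ is the exponent given by the spectral gap, and a logarithm appears if the gap equals $1/4$. This bound is attained on every compact surface. On a surface with cusps, equidistribution holds when $\tau/(1+|\lambda|)\to\infty$, and this stronger condition cannot be relaxed. The upper bounds come from a transport theorem which is valid for all adiabatic times.
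\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $X=\Gamma\backslash\HH$ be an oriented hyperbolic surface of finite area, and let $\mathcal A$ be its area measure. The Quantum Unique Ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS} predicts that, for compact $X$, Laplace eigenfunctions with eigenvalues $s^2\to\infty$ equidistribute in phase space. It is open.

Dubashinskiy \cite{Du} studied the \emph{ascension} of such an eigenfunction, that is, the result of applying $\tau$ normalized raising operators to it. For compact $X$ he proved two theorems. If the adiabatic time $B=\tau/s$ is fixed, the semiclassical measure is moved by an explicit map. If $B\to\infty$, QUE holds, by Furstenberg's unique ergodicity theorem \cite{Fu}. Neither theorem gives a rate.

We give the first theorem a remainder which is uniform in $B$, we find the optimal rate in the second one, and we determine what becomes of the latter without compactness.

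\subsection*{Main results}

We write $z=x+iy$ for points of the upper half-plane $\HH$.

\begin{define}
Let $\tau\in\R$. A smooth function $u$ on $\HH$ is a \emph{form of degree $\tau$} if
$u(\gamma z)=\epsilon(\gamma)e^{2i\tau\arg(cz+d)}u(z)$ for all $\gamma z=\frac{az+b}{cz+d}$ in $\Gamma$, with constants $|\epsilon(\gamma)|=1$. It is an \emph{eigenfunction with eigenvalue $\lambda$} if $\int_X|u|^2d\mathcal A=1$ and
\[D^\tau u:=(-\Delta+2i\tau y\partial_x)u=\lambda u .\]
For non-compact $X$ we always assume that $\tau\in\Z$ and $\left(\frac{cz+d}{c\bar z+d}\right)^\tau$ is the whole factor of automorphy.
\end{define}

\noindent For compact $X$ this covers all Hermitian line bundles of constant curvature, the magnetic Laplacian $\nabla^*\nabla$ being $D^\tau+\tau^2$. Complex conjugation changes the sign of $\tau$, so we take $\tau\ge0$. We exclude constant functions.

The operators $K_n=y(\partial_y+i\partial_x)+n$ and $L_n=y(\partial_y-i\partial_x)-n$ raise and lower the degree by one and preserve the eigenvalue. They satisfy $K_n^*=-L_{n+1}$ and $L_{n+1}K_n=-D^n-n(n+1)$, see \cite{Fay}. Hence each eigenfunction $u=u_\tau$ belongs to a \emph{ladder} of eigenfunctions $u_n$, $n\in\tau+\Z$:
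\begin{equation}\label{ladder}
K_nu_n=\alpha_nu_{n+1},\qquad L_{n+1}u_{n+1}=-\alpha_nu_n,\qquad \alpha_n=\sqrt{\lambda+n(n+1)} .
\end{equation}
If, going down, we meet $\alpha_{k-1}=0$, we put $u_n=0$ and $\alpha_n=0$ for $n\le k-1$. Then $\lambda=k(1-k)$, and we speak of a \emph{Landau level}. The ascension of a Laplace eigenfunction $u_0$ is the ladder through $u_0$, with $\lambda=s^2$.

On the unit tangent bundle $S_1X$ we use coordinates $(z,\beta)$, where $\beta$ is the angle counterclockwise from the upward vertical, and the measure $d\mu_L=d\mathcal A\,d\beta/2\pi$. Let $E$ generate the geodesic flow, let $E^\perp$ generate parallel transport of a vector to its right, and let $V=\partial_\beta$. The norms $C^j$ and $H^j$ are taken with respect to these fields. An \emph{observable} is a function $a$ on $S_1X$ with all $C^j$ norms finite. We write $\langle a\rangle$ for its mean and $e^{tW}a$ for its composition with the flow of a field $W$.

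We describe $u_n$ by the microlocal lift of Zelditch \cite{Ze87}, in the form used by Wolpert \cite{Wo}:
\[
\mu_n(a)=\sum_{m\in\Z}\int_{S_1X}a\,w_{n,m}\,d\mu_L,\qquad w_{n,m}=u_{n+m}\bar u_n\,e^{im\beta}.
\]
The functions $w_{n,m}$ are $\Gamma$-invariant, and $\mu_n(a)=\int_Xa|u_n|^2d\mathcal A$ if $a$ does not depend on $\beta$. Proposition \ref{pdo} compares $\mu_n$ with the usual quantization. In that comparison, $v\in S_1X$ represents a particle moving in the direction of $v$ turned by $+\pi/2$. The \emph{discrepancy} of $u_\tau$ is
\[\mathcal D(u_\tau)=\sup\{|\mu_\tau(a)-\langle a\rangle|:\ \|a\|_{C^{10}}\le1\}.\]

Finally, let $\lambda_1=\inf(\spec(-\Delta_X)\setminus\{0\})$, and for $R\ge1$ put
\[
\theta=\tfrac12-\operatorname{Re}\sqrt{\tfrac14-\lambda_1},\qquad
\omega(R)=\begin{cases}R^{-\theta},&\lambda_1\ne1/4,\\ R^{-1/2}(2+\ln R),&\lambda_1=1/4.\end{cases}
\]
Fix a non-negative $\chi_0\in C_0^\infty(-1,1)$ with integral $1$. Constants depend only on $X$ and on fixed cut-offs, unless we say otherwise.

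\begin{theorem}[ascension for all times]\label{T1}
Let $u_0$ be a Laplace eigenfunction with eigenvalue $s^2\ge1$. For an integer $\tau\ge0$ put $B=\tau/s$, $r=\ln(B+\sqrt{B^2+1})$ and $b=\int\chi_0(l)\,e^{lE^\perp}e^{-rE}a\,dl$. If $X$ is compact, then
\[|\mu_\tau(a)-\mu_0(b)|\le Cs^{-1}\omega(e^r)\|a\|_{C^{10}}.\]
If $X$ is not compact, the same holds without the factor $\omega(e^r)$.
\end{theorem}

\noindent Limits of $\mu_0$ as $s\to\infty$ are invariant under $E^\perp$. So for fixed $B$ we recover \cite[Theorem 1.5]{Du}: mass is displaced by the distance $r$, orthogonally to the velocity.\footnote{The displacement is to the left of the velocity, whereas \cite{Du} describes it as going to the right. The sign can be checked on the Hamiltonian $H_B=\frac12((y\xi_1-B)^2+y^2\xi_2^2)$ of that paper, whose upward orbit with $\xi_1=0$ is $t\mapsto(-Be^t,e^t)$.}

Our main result is the following one.

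\begin{theorem}[rate of horocyclic chaos]\label{T2}
Let $X$ be compact. Let $u$ be any eigenfunction of degree $\tau$ and eigenvalue $\lambda$, and suppose that $\tau\ge\Lambda:=1+|\lambda|^{1/2}$. Then
\[\mathcal D(u)\le C\,\omega(\tau/\Lambda).\]
\end{theorem}

\noindent The same rate holds for pseudodifferential observables, see \eqref{pdorate}. In the setting of \cite[Theorem 1.6]{Du} the error is thus $O(\sqrt{s/\tau})$ as soon as $\lambda_1>1/4$.

Equidistribution at this critical energy goes back to Zelditch \cite{Ze92}. Reznikov \cite{Re} proved a quantitative statement for the ladder over one fixed eigenvalue. The best estimate known to us in which the eigenvalue may vary is due to Charles and Lefeuvre \cite[Theorem 1.2]{CL}; it is the input for the $L^\infty$ bounds of \cite{ChL}. In our notation, they assume $\lambda=O(\tau^{2-\ell})$ and obtain the error
\[O\big(\tau^{-\theta_*\min(\ell,1/15)/4100}\big),\qquad\text{where }\theta_*\le\theta,\ \theta_*<1/2.\]
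Under the same assumption Theorem \ref{T2} gives $O(\tau^{-\theta\min(\ell,2)/2})$, with a logarithm if $\lambda_1=1/4$. The first assertion below shows that this is optimal for every $\ell\in(0,2]$, on every compact surface.

\begin{theorem}[sharpness]\label{T3}
Let $X$ be compact.
\begin{enumerate}
\item There are $c,k_0>0$ such that, for all integers $\tau\ge k\ge k_0$, some eigenfunction $u$ of degree $\tau$ and eigenvalue $k(1-k)$ has $\mathcal D(u)\ge c\,\omega(\tau/k)$.
\item Every ladder satisfies $\liminf_{\tau\to\infty}\tau^{1/2}\mathcal D(u_\tau)>0$.
\item Let $\varphi$ be a real Laplace eigenfunction with eigenvalue greater than $1/4$. In the setting of Theorem \ref{T1}, for $s\ge s_\varphi$ and all $\tau$,
\[|\mu_\tau(\varphi)|+|\mu_\tau((E-iE^\perp)\varphi)|\ge c_\varphi(1+B)^{-1/2}\Big|\int_X\varphi|u_0|^2d\mathcal A\Big| .\]
\end{enumerate}
\end{theorem}

\noindent In particular, if $\lambda_1>1/4$, then $\mathcal D(u_\tau)\asymp\tau^{-1/2}$ along \emph{every} ladder.

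If $X$ has cusps, the horocyclic flow has closed orbits and Furstenberg's theorem is not available. It turns out that the scale $|\lambda|^{1/2}$ must then be replaced by $|\lambda|$.

\begin{theorem}[surfaces with cusps]\label{T4}
Let $X$ be non-compact.
\begin{enumerate}
\item There is $\theta'>0$ such that every eigenfunction with $\tau\ge1+|\lambda|$ satisfies
\[\mathcal D(u)\le C\left(\frac{1+|\lambda|}{\tau}\right)^{\theta'}.\]
For cusp forms any $\theta'<\theta$ is allowed, with $C$ depending on $\theta'$.
\item Let $k\to\infty$ and $\tau=\tau(k)$ be integers with $\tau/k\to\infty$ and $\tau=O(k^2)$. Then there are cuspidal eigenfunctions $u$ of degrees $\tau$ and eigenvalues $k(1-k)$ such that $|u|^2\mathcal A$ does not converge to $\mathcal A/\mathcal A(X)$.
\item Consider a sequence of Laplace eigenfunctions $u_0$ with $s\to\infty$. Their ascensions $u_\tau$ satisfy QUE for every choice of $\tau$ with $\tau/s\to\infty$ if and only if the measures $|u_0|^2\mathcal A$ lose no mass in the cusps.
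\end{enumerate}
\end{theorem}

\noindent Escape of mass for Laplace eigenfunctions is the subject of \cite{CLT}; we use no result about it.

The proofs of the upper bounds avoid long-time pseudodifferential estimates. Relations \eqref{ladder} show that $\mu_n$ is almost invariant under the magnetic flow, and that the step $n\mapsto n+1$ is almost a short step of the geodesic flow. We transport the observable down the ladder and average it along short magnetic arcs. This keeps its derivatives small, so the errors of all steps can be summed. The decay of the averages is obtained by the differential equation method of Ratner \cite{Ra} and Burger \cite{Bu}; see also \cite{FF}. For a different long-time analysis of the lift, in degree zero, see \cite{Han}.

We do not prove the Rudnick--Sarnak conjecture, which by Theorem \ref{T1} is equivalent to QUE for bounded $B$. It is also what stands in the way of any gain in Theorem \ref{T2} for $\lambda=s^2\to+\infty$. Indeed, by Lemma \ref{avg} the functions $(b-\langle a\rangle)/\omega(e^r)$ form a precompact set in $C^3$, so the conjecture and Theorem \ref{T1} give $\mu_\tau(a)-\langle a\rangle=o(\omega(e^r))$. Conversely, if $\lambda_1>1/4$, such a gain forces $|u_0|^2$ to equidistribute, by the third assertion of Theorem \ref{T3}.

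\section{Ladders and magnetic dynamics}

\subsection{Vector fields and exact relations}

In our coordinates,
\[\eta_\pm:=E\pm iE^\perp=e^{\pm i\beta}(y\partial_y\pm iy\partial_x\mp i\partial_\beta).\]
Thus $\eta_+$ and $\eta_-$ act on $u(z)e^{in\beta}$ as $K_n$ and $L_n$. Leibniz' rule and \eqref{ladder} give
\begin{equation}\label{exact}
\begin{aligned}
\eta_-w_{n,m+1}&=\alpha_nw_{n+1,m}-\alpha_{n+m}w_{n,m},\\
\eta_+w_{n+1,m-1}&=\alpha_{n+m}w_{n+1,m}-\alpha_nw_{n,m}.
\end{aligned}
\end{equation}
All terms are integrable, and the flows of $E,E^\perp,V$ are complete and preserve $\mu_L$. So we may integrate by parts against observables.

The horocyclic fields $U_\pm=E^\perp\pm V$ satisfy $e^{tE}U_\pm e^{-tE}=e^{\pm t}U_\pm$. The Casimir operator
\[\Omega=-E^2-(E^\perp)^2+V^2=-E^2+E-U_+U_-\]
is self-adjoint, commutes with all these flows, and acts on $u(z)e^{im\beta}$ as $D^m$. We use the classical fact that its spectrum on functions of mean zero lies in $[\lambda_1,\infty)\cup\{k(1-k):k=1,2,\dots\}$; see \cite{Fay,FF}.

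For a given $\lambda$ and real $n$ put
\[p_n=\sqrt{n^2+\lambda},\qquad\kappa_n=n/p_n,\qquad r_n=\ln(n+p_n),\qquad Y_n=E^\perp+\kappa_nV.\]
Here $p_n$ is the speed of the classical particle, $\kappa_n$ is the curvature of its path, and $-Y_n$ generates its motion. With primes denoting $d/dn$, we have $p'=\kappa$, $r'=1/p$ and $\kappa'=(1-\kappa^2)/p$.

Call $n$ \emph{admissible} if $p_n\ge1$ and $0\le n\le2p_n$. If $n$ is admissible, so is every larger number, and $p_n\le e^{r_n}\le3p_n$. For an admissible degree $n$ of the ladder and all $m\in\Z$,
\begin{equation}\label{alpha}
\alpha_{n+m}=p_n+(m+\tfrac12)\kappa_n+O\big((1+m^2)/p_n\big),\qquad \alpha_{n+m}=p_n+O(1+|m|).
\end{equation}
Indeed, for $|m|\le p_n/10$ we have $\alpha_{n+m}^2=p_n^2+(2m+1)n+m(m+1)\ge0.6\,p_n^2$, and Taylor's formula applies. For $|m|>p_n/10$ every term is $O(|m|)=O(m^2/p_n)$.

\subsection{Almost invariance of the lifts}

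If $X$ is compact, put $\hy\equiv1$. Otherwise, each cusp has an embedded neighbourhood $\{y>1\}/(z\sim z+1)$, and these neighbourhoods are disjoint. Let $\hy$ be equal to $y$ there and to $1$ elsewhere.

Fix $q\in[0,1/2]$ and an admissible degree $n_0$, and assume that
\begin{equation}\tag{H$_q$}\label{H}
\int_X\hy^q|u_n||u_{n+m}|\,d\mathcal A\le C(1+|m|)\qquad(n\ge n_0,\ m\in\Z).
\end{equation}
This always holds for $q=0$. For compact $X$ it holds with $q=1/2$.

Let $|a|_j$ be the largest of the numbers $\sup\hy^{-q}|W_1\cdots W_ia|$, where $i\le j$ and each $W_l$ is one of $E,E^\perp,V$. We write $\mathcal O_j(\varepsilon)$ for a linear functional bounded by $C\varepsilon|a|_j$. Integration by parts in $\beta$ and \eqref{H} give
\begin{equation}\label{coef}
\Big|\int a\,w_{n,m}\,d\mu_L\Big|\le C(1+|m|)^{1-j}|a|_j .
\end{equation}
In particular $\mu_n=\mathcal O_3(1)$. Fields act on functionals by $(W\mu)(a)=-\mu(Wa)$.

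\begin{lemma}\label{inv}
For $n\ge n_0$ we have $Y_n\mu_n=\mathcal O_6(1/p_n)$ and $p_n(\mu_{n+1}-\mu_n)=E\mu_n+\mathcal O_6(1/p_n)$.
\end{lemma}

\pf Put $\delta=\mu_{n+1}-\mu_n$ and drop the index in $p_n$, $\kappa_n$. By \eqref{alpha}, $\alpha_{n+m}-\alpha_n=m\kappa+O((1+m^2)/p)$. Also $mw_{n,m}=-iVw_{n,m}$. Sum \eqref{exact} over $m$ and use \eqref{coef} with $j=5$:
\[
\alpha_n\delta=(\eta_--i\kappa V)\mu_n+\mathcal O_5(1/p),\qquad
\alpha_n\delta=(\eta_++i\kappa V)\mu_{n+1}+\mathcal O_5(1/p).
\]
Since $\alpha_n\ge p$, the first relation gives $\delta=\mathcal O_5(1/p)$. Hence we may replace $\alpha_n$ by $p$ in both relations, and $\mu_{n+1}$ by $\mu_n$ in the second one, at the cost of $\mathcal O_6(1/p)$. It remains to take their difference and their sum. \done

\subsection{Comparison with quantization}

Let $\tau$ be admissible and $h=1/p_\tau$. Let $\Op_h$ be the standard quantization in the chart $(x,y)$, with dual variables $(\xi_1,\xi_2)$. Put $\zeta=h\tau-y\xi_1+iy\xi_2$. The energy shell is $\{|\zeta|=1\}$, and we identify it with $S_1\HH$ by $\zeta=e^{-i\beta}$.

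\begin{predl}\label{pdo}
Let $F\in C_0^\infty(T^*\HH)$ be supported in a fixed compact set, and let $\psi\in C_0^\infty(\HH)$ be equal to $1$ near the projection of this set. Let $a$ be the sum of the $\Gamma$-translates of the restriction of $F$ to the shell. Then, with an absolute constant $N$,
\[\langle\Op_h(F)\psi u_\tau,u_\tau\rangle_{L^2(\HH)}=\mu_\tau(a)+O(h\|F\|_{C^N}).\]
\end{predl}

\pf Direct computation gives
\begin{gather*}
hK_n=\Op_h(\zeta)+h(n-\tau),\qquad hL_n=-\Op_h(\bar\zeta)-h(n-\tau),\\
h^2(D^n-\lambda)=\Op_h\big(|\zeta|^2-1-2h(n-\tau)y\xi_1\big).
\end{gather*}
Let $g$ be a symbol with bounded derivatives, supported over the projection in the statement. Write $\approx$ for equality up to $O(h(1+|n-\tau|)\|g\|_{C^{N'}})$ in $L^2$, where $N'$ is absolute. The composition formula and the Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw} give two rules.

First, if $g$ vanishes on the shell, then $\Op_h(g)\psi u_n\approx0$: divide $g$ by $|\zeta|^2-1$ and use $D^nu_n=\lambda u_n$. Second, if $g$ is supported in a fixed compact set, then by \eqref{ladder} and \eqref{alpha}
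\[\Op_h(g\zeta)\psi u_n\approx\Op_h(g)\psi u_{n+1},\qquad \Op_h(g\bar\zeta)\psi u_n\approx\Op_h(g)\psi u_{n-1}.\]

Expand $F$ on the shell as $\sum F_m(z)\zeta^m$. Put $e_m=\chi_1(|\zeta|)(\zeta/|\zeta|)^m$, where $\chi_1\in C_0^\infty(1/2,2)$ and $\chi_1(1)=1$. The functions $e_{l+1}-e_l\zeta$, $e_{l-1}-e_l\bar\zeta$ and $e_0-1$ vanish on the shell. So $|m|$ applications of the two rules give
\[\Op_h(F_me_m)\psi u_\tau=F_mu_{\tau+m}+O\big(h(1+|m|)^{N'+3}\|F_m\|_{C^{N'}}\big).\]
These errors sum to $O(h\|F\|_{C^N})$ for $N$ large, and the first rule applies to $F-\sum F_me_m$. Finally, $\sum_m\int_\HH F_mu_{\tau+m}\bar u_\tau\,d\mathcal A=\mu_\tau(a)$ by unfolding. \done

\section{Ascension during arbitrary adiabatic time}

\subsection{Averaging the observable}

For $\kappa\in[0,2]$, $Y=E^\perp+\kappa V$, $\chi\in C_0^\infty(-1,1)$ and $t\ge0$ put
\[M_\chi a=M_\chi(t)a=\int\chi(l)\,e^{lY}e^{-tE}a\,dl .\]
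Note that $\omega$ decreases and that
\begin{equation}\label{om}
\omega(R/c)\le c^{1/2}\omega(R)\qquad(1\le c\le R).
\end{equation}

\begin{lemma}\label{avg}
If $\langle a\rangle=0$, then every derivative of $M_\chi(t)a$ of order at most $6$ is bounded pointwise by
$C_\chi\min(1,\hy^{1/2}\omega(e^t))\|a\|_{C^{10}}$, uniformly in $\kappa$ and $t$. Consequently,
\[|M_\chi(t)a|_6\le C_\chi\,\omega(e^t)^{2q}\|a\|_{C^{10}}.\]
\end{lemma}

\pf \emph{Derivatives.} Since $Y=\frac{1+\kappa}2U_++\frac{1-\kappa}2U_-$, the fields $Y,E,U_-$ form a basis. For $W\in\{E,E^\perp,V\}$ we can therefore write $We^{lY}=e^{lY}(c_1Y+c_2E+c_3U_-)$, with $c_i$ smooth in $(l,\kappa)$. Integrating by parts in $l$, we get
\[WM_\chi a=-M_{(c_1\chi)'}a+M_{c_2\chi}Ea+e^{-t}M_{c_3\chi}U_-a .\]
So a derivative of order $j$ of $M_\chi a$ is a finite sum of averages of the same kind, applied to derivatives of $a$ of order at most $j$. These derivatives have mean zero. This proves the bound $C_\chi\|a\|_{C^{10}}$.

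Sobolev's inequality on balls of unit radius gives $|f|\le C\hy^{1/2}\|f\|_{H^2}$, since such a ball covers $S_1X$ with multiplicity $O(\hy)$. It thus remains to prove that
\begin{equation}\label{L2}
\|M_\chi(t)a\|_{L^2}\le C_\chi\,\omega(e^t)\|a\|_{H^2}.
\end{equation}

\emph{The differential equation.} Let $\|a\|_{H^2}=1$ and $g(t)=M_\chi(t)a$. Since $\Omega$ commutes with $M_\chi$,
\[g''+g'+\Omega g=f:=-M_\chi U_+U_-a.\]
Move $U_+$ through $e^{-tE}$ and express it by $Y$ and $U_-$. For any observable $c$ this gives
\[(1+\kappa)M_\chi U_+c=-2e^{-t}M_{\chi'}c-(1-\kappa)e^{-2t}M_\chi U_-c .\]
Hence $\|f(t)\|\le Ce^{-t}$. Clearly $\|g\|$ and $\|g'\|$ are bounded. We treat the two parts of the spectrum of $\Omega$ separately.

On the part where $\Omega\ge\lambda_1$, put $\nu=\sqrt{1/4-\Omega}$. The equation is solved by Duhamel's formula in terms of $e^{-t/2}\cosh\nu t$ and $e^{-t/2}\nu^{-1}\sinh\nu t$. Both operators have norm $O(\omega(e^t))$, by the definition of $\omega$. By \eqref{om}, $\int_0^t\omega(e^{t-t'})e^{-t'}dt'\le2\omega(e^t)$. This gives \eqref{L2} on this part.

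On the remaining part, $\Omega=\mathsf k(1-\mathsf k)$ with a self-adjoint operator $\mathsf k\ge1$. The function $G=g'+\mathsf kg$ satisfies $G'-(\mathsf k-1)G=f$. On each eigenspace of $\mathsf k$, we have $G(t)\to0$ weakly as $t\to\infty$, because the geodesic flow is mixing. Therefore
\[G(t)=-\int_t^\infty e^{-(\mathsf k-1)(t'-t)}f(t')\,dt',\qquad\|G(t)\|\le Ce^{-t}.\]
Solving $g'+\mathsf kg=G$, we obtain $\|g(t)\|\le C(1+t)e^{-t}\le C\omega(e^t)$. \done

\subsection{Transport down the ladder}

\begin{predl}\label{main}
Assume \eqref{H}. For a degree $\tau\ge n_0$ put $R=e^{r_\tau-r_{n_0}}$ and
$b=\int\chi_0(l)\,e^{lY_{n_0}}e^{-(r_\tau-r_{n_0})E}a\,dl$. Then
\[
|\mu_\tau(a)-\mu_{n_0}(b)|\le\frac{C}{p_{n_0}}\,\omega(R)^{2q}\|a\|_{C^{10}},\qquad
\mathcal D(u_\tau)\le C\omega(R)^{2q}.
\]
\end{predl}

\pf Since $\mu_n(1)=1$, we may assume $\langle a\rangle=0$ and $\|a\|_{C^{10}}=1$. For real $n\in[n_0,\tau]$ put
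\[b_\chi(n)=\int\chi(l)\,e^{lY_n}e^{-(r_\tau-r_n)E}a\,dl,\qquad\omega_n=\omega(e^{r_\tau-r_n})^{2q}.\]
By Lemma \ref{avg}, $|b_\chi(n)|_6\le C_\chi\omega_n$.

We have $p_n+n=e^{r_n}$ and $p_n-n=\lambda e^{-r_n}$. Hence $p_nY_n=e^{r_nE}Ze^{-r_nE}$, where the field $Z=\frac12(U_++\lambda U_-)$ does not depend on $n$. It follows that
\[b_\chi(n)=e^{r_nE}\int\chi(l)\,e^{lZ/p_n}e^{-r_\tau E}a\,dl .\]
Differentiation in $n$ gives
\begin{equation}\label{der}
p_nb_\chi'=Eb_\chi+\kappa_nb_{(l\chi)'}=Eb_\chi-\kappa_nY_nb_{l\chi}.
\end{equation}
Write $b(n)=b_{\chi_0}(n)$. By the first form of \eqref{der}, used once and then twice, $|b'(n)|_4\le C\omega_n/p_n$ and $|b''(n)|_3\le C\omega_n/p_n^2$. The quantities $p_n$ and $\omega_n$ change by bounded factors on unit intervals.

Now let $n$ be a degree with $n_0\le n<\tau$. By Taylor's formula, the second form of \eqref{der} and the first assertion of Lemma \ref{inv},
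\[\mu_n\big(b(n+1)-b(n)\big)=p_n^{-1}\mu_n(Eb(n))+O(\omega_n/p_n^2).\]
By the second assertion of that lemma and the bound for $b'$,
\[(\mu_{n+1}-\mu_n)(b(n+1))=-p_n^{-1}\mu_n(Eb(n))+O(\omega_n/p_n^2).\]
The main terms cancel, so $\mu_{n+1}(b(n+1))-\mu_n(b(n))=O(\omega_n/p_n^2)$.

By \eqref{om}, $\omega_n\le C(p_n/p_{n_0})^{1/2}\omega(R)^{2q}$. Since $p_n\ge\max(p_{n_0},n/2)$, we also have $\sum_{n\ge n_0}p_n^{-3/2}\le Cp_{n_0}^{-1/2}$. Summation over $n$ yields
\[|\mu_\tau(b(\tau))-\mu_{n_0}(b(n_0))|\le C\omega(R)^{2q}/p_{n_0}.\]

Finally, $b(\tau)-a=Y_\tau c$, where $c=\int\chi_0(l)\int_0^le^{l'Y_\tau}a\,dl'\,dl$ and $|c|_6\le C$. By Lemma \ref{inv}, $|\mu_\tau(b(\tau)-a)|\le C/p_\tau\le C/(Rp_{n_0})$, which is smaller than the error above. This proves the first inequality. The second one follows, because $|\mu_{n_0}(b)|\le C|b|_3\le C\omega(R)^{2q}$. \done

\noindent{\bf Proof of Theorem \ref{T1}.} Take $n_0=0$, so that $p_0=s$, $Y_0=E^\perp$ and $R=e^r$. Apply Proposition \ref{main} with $q=1/2$ if $X$ is compact, and with $q=0$ otherwise. \done

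\section{Infinite ascension on a compact surface}

\subsection{The upper bound}

\noindent{\bf Proof of Theorem \ref{T2}.} The bound $\mathcal D(u)\le C$ always holds, by \eqref{coef} with $q=0$. So let $\tau\ge3\Lambda$. Choose $n_0\in\tau+\Z$ with $2\Lambda\le n_0<2\Lambda+1$. This degree is admissible, and the ladder reaches it because $\alpha_n^2=p_n^2+n>0$ for $n\ge n_0$. Proposition \ref{main} applies with $q=1/2$ and $R\asymp\tau/\Lambda$. \done

\noindent{\bf Remark.} Let $\tau\ge2\Lambda$. Passing from $h=1/p_\tau$ to $h=1/\tau$ rescales the symbol in $\xi$ by the factor $1+O(\Lambda^2/\tau^2)$. So Theorem \ref{T2} and Proposition \ref{pdo} give
\begin{equation}\label{pdorate}
\Big|\langle\Op_{1/\tau}(F)\psi u,u\rangle-\frac1{\mathcal A(X)}\int_{\{H_1=1/2\}}F\,d\mu_L\Big|\le C\omega(\tau/\Lambda)\|F\|_{C^N},
\end{equation}
where the critical shell $\{H_1=1/2\}=\{(y\xi_1-1)^2+y^2\xi_2^2=1\}$ is identified with $S_1\HH$ as before.

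\subsection{A discrete wave equation}

Let $\varphi$ be real and $-\Delta\varphi=\sigma\varphi$ with $\sigma>0$. Put $f_n=\mu_n(\varphi)$ and $g_n=\sigma^{-1/2}\mu_n(\eta_-\varphi)$. Both observables have mean zero. Testing \eqref{exact} on them, we find
\begin{equation}\label{sys}
\alpha_n(f_{n+1}-f_n)=-\sqrt\sigma\,g_n,\qquad\alpha_{n+1}g_{n+1}-\alpha_ng_n=\sqrt\sigma\,f_{n+1}.
\end{equation}
In particular $g_n$ is real. Relations \eqref{exact} also give the pointwise identity
\begin{equation}\label{wave}
\Delta|u_n|^2=\alpha_n^2(|u_{n+1}|^2-|u_n|^2)-\alpha_{n-1}^2(|u_n|^2-|u_{n-1}|^2),
\end{equation}
and thus
\begin{equation}\label{rec}
\alpha_n^2(f_{n+1}-f_n)-\alpha_{n-1}^2(f_n-f_{n-1})=-\sigma f_n .
\end{equation}

\begin{lemma}\label{energy}
Let $\sigma>1/4$ and $A>0$. Suppose that $n_0\ge0$, $|\lambda|\le Ap_{n_0}^2$ and $p_{n_0}\ge C(\sigma,A)$. Then for $\tau\ge n_0$, with constants depending on $\sigma$ and $A$,
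\[f_\tau^2+g_\tau^2\asymp\frac{p_{n_0}}{p_\tau}(f_{n_0}^2+g_{n_0}^2).\]
\end{lemma}

\pf For $n\ge n_0$ we have $n\le\sqrt{1+A}\,p_n$ and $|1-\kappa_n|\le|\lambda|/p_n^2$. Moreover $\alpha_n=p_n+O(1)$ and $\alpha_n/\alpha_{n+1}=1-\kappa_n/p_n+O(p_n^{-2})$. So \eqref{sys} becomes
\[
\binom{f_{n+1}}{g_{n+1}}=\left[I+\frac1{p_n}\begin{pmatrix}0&-\sqrt\sigma\\ \sqrt\sigma&-1\end{pmatrix}+O(\varepsilon_n)\right]\binom{f_n}{g_n},\qquad\varepsilon_n=\frac1{p_n^2}+\frac{|\lambda|}{p_n^3}.
\]
The form $\mathcal E=\sqrt\sigma(f^2+g^2)-fg$ is positive definite. Its derivative along the linear field given by the displayed matrix is $-\mathcal E$. Hence $\mathcal E_{n+1}=\mathcal E_n\exp(-1/p_n+O(\varepsilon_n))$ for $p_{n_0}$ large. It remains to note that $\sum_{n\ge n_0}\varepsilon_n=O(1)$ and $\sum_{n_0\le n<\tau}1/p_n=r_\tau-r_{n_0}+O(1)$. \done

On a Landau level, \eqref{rec} is solved by continuous dual Hahn polynomials. We prove the estimates that we need.

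\begin{lemma}\label{hahn}
Let $\lambda=k(1-k)$ with $k\ge2$, let $\sigma\ge0$, and let $f_n$ satisfy \eqref{rec} for $n\ge k$. Then $f_{k+j}=P_j(\sigma)f_k$, where $P_j(0)=1$ and:
\begin{enumerate}
\item $|P_j(\sigma)-1|\le1/3$ for $j\le k/(2+2\sigma)$;
\item if $\sigma=q(1-q)$ with $0<q_0\le q\le1/2$, then $P_j(\sigma)$ decreases in $j$, and
\[P_j(\sigma)\ge c(q_0)\,(k/j)^q\int_{k/2j}^1v^{-2q}dv\qquad(j\ge k);\]
\item if $\sigma=q(1-q)$ with $0<q<1/2$, then $P_j(\sigma)\le C(q)(k/j)^q$.
\end{enumerate}
\end{lemma}

\pf Here $\alpha_{k+j}^2=(j+1)(j+2k)$ and $\alpha_{k-1}=0$, so $f_k$ determines the solution. The operator on the left of \eqref{rec} takes the sequence $j\mapsto\binom jl$ to $l(l+1)\binom jl+l(2k+l-1)\binom j{l-1}$. Therefore
\[P_j(\sigma)=\sum_{l=0}^j(-1)^l\binom jl\prod_{i=0}^{l-1}\frac{i(i+1)+\sigma}{(i+1)(2k+i)} .\]
The $l$th term is at most $((1+\sigma)j/2k)^l$ in absolute value. This proves the first assertion.

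If $\sigma=q(1-q)$, then $i(i+1)+\sigma=(i+q)(i+1-q)$. Take independent random variables $T$ and $S$ with beta laws of parameters $(q,1-q)$ and $(1-q,2k-1+q)$. The product over $i$ equals $\mathbb E(TS)^l$, so
\[P_j(\sigma)=\mathbb E(1-TS)^j .\]
We have $\mathbb P(T\le v)\asymp v^q$ on $(0,1]$, and the density of $kS$ is at least $cv^{-q}$ there. Also $(1-TS)^j\ge1/2$ when $TS\le1/2j$. Conditioning on $kS=v\in[k/2j,1]$ gives the second assertion. For the third one,
\[P_j\le\mathbb Ee^{-jTS}\le Cj^{-q}\,\mathbb ES^{-q}=Cj^{-q}\frac{\Gamma(1-2q)\Gamma(2k)}{\Gamma(1-q)\Gamma(2k-q)}\le C(q)(k/j)^q,\]
where $\Gamma$ denotes Euler's function. \done

\subsection{Testing the rate}

\noindent{\bf Proof of Theorem \ref{T3}.} We use $\mathcal D(u_\tau)\ge c_\varphi(|f_\tau|+|g_\tau|)$.

1. Let $\varphi$ have eigenvalue $\lambda_1$. Conjugating $\Gamma$, we may assume that $\varphi(i)\ne0$. The function $F_k=(4y)^k(z+i)^{-2k}$ satisfies $L_kF_k=0$ and $|F_k|=\cosh^{-2k}(d(z,i)/2)$. Let $u_k$ be the normalized sum of its $\Gamma$-translates as a form of degree $k$. On the Dirichlet domain centred at $i$, the translates other than $F_k$ contribute $O(e^{-ck})$, while $\|F_k\|^2\asymp1/k$. So $|u_k|^2\mathcal A$ tends to the point mass at $i$, and $|f_k|\ge c$ for large $k$. Consider the ladder through $u_k$.

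If $\lambda_1\le1/4$, the second assertion of Lemma \ref{hahn} with $q=\theta$ gives $|f_\tau|\ge c\,\omega(\tau/k)$. For $\tau\le2k$ we use here the monotonicity of $P_j$.

If $\lambda_1>1/4$, put $n_0=k+[k/(2+2\lambda_1)]$. The first assertion of Lemma \ref{hahn} gives $|f_\tau|\ge c$ for $k\le\tau\le n_0$. Since $p_{n_0}\asymp k$, Lemma \ref{energy} then gives $|f_\tau|+|g_\tau|\ge c(k/\tau)^{1/2}$ for $\tau\ge n_0$.

2. Suppose that, for some $\varphi$ with $\sigma>1/4$, we have $f_n\neq0$ for arbitrarily large $n$. Then the claim follows from Lemma \ref{energy}.

Otherwise, run \eqref{rec} downwards. We find that $f_n=0$ for all such $\varphi$ and all $n\ge n_1$, where $n_1$ is any fixed positive degree of the ladder. So the functions $|u_n|^2$, $n\ge n_1$, lie in the finite-dimensional span of the Laplace eigenfunctions with $\sigma\le1/4$. By Theorem \ref{T2} they converge to $1/\mathcal A(X)$ weakly, hence uniformly. But $u_n$ is a section of a line bundle of non-zero degree and must vanish somewhere. This is a contradiction.

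3. Apply Lemma \ref{energy} with $n_0=0$ and $A=1$. \done

\section{Infinite ascension in the presence of cusps}

\subsection{Mass in a cusp}

\begin{lemma}\label{tail}
There is $q_X\in(0,1/2]$ such that, for $0<q<q_X$, every eigenfunction $u$ of degree $j\in\Z$ satisfies
\[\int_X\hy^q|u|^2d\mathcal A\le C_q\Big(1+\frac{|\lambda|}{1+|j|}\Big)^q .\]
For cusp forms this holds for all $q<1/2$.
\end{lemma}

\pf We may assume $j\ge0$. In a cusp write $u=\sum_{\xi\in2\pi\Z}y^{1/2}f_\xi(v)e^{i\xi x}$, where $v=\ln y$. The mass of the mode $\xi$ is $\rho\,dv$ with $\rho=|f_\xi|^2$, and
\[f_\xi''+Qf_\xi=0,\qquad Q=\lambda-\tfrac14+2j\xi y-\xi^2y^2 .\]
Put $y_0=C_0(1+|\lambda|/(1+j))$, with $C_0=C_0(q)$ large. By Parseval's identity it suffices to show that, for every $\xi$,
\begin{equation}\label{mode}
\int_{y\ge ey_0}(y/y_0)^q\rho\,dv\le C_q\int_{y\ge y_0}\rho\,dv .
\end{equation}

Let $\xi\ne0$. Being square integrable, $f_\xi$ is the Whittaker solution which decays exponentially in $y$. We use a virial identity. Since $\rho'''+4Q\rho'+2Q'\rho=0$,
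\[\int(g'''+4g'Q+2gQ')\rho\,dv=0\]
for $g=\chi_2(v-\ln y_0)y^\varepsilon$, where $\chi_2$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $y\ge ey_0$ the bracket is
\[y^\varepsilon\big[\varepsilon^3+4\varepsilon(\lambda-\tfrac14)+4(2\varepsilon+1)j\xi y-4(\varepsilon+1)\xi^2y^2\big].\]
Take $\varepsilon=q-1$ if $\xi>0$, and $\varepsilon=0$ if $\xi<0$. Put $m(y)=j|\xi|y+\xi^2y^2$, so that $m(y)\ge C_0(1+|\lambda|)$ for $y\ge y_0$.

As $0<q<1/2$, in both cases the bracket is at most $-c_qy^\varepsilon m(y)$ for $y\ge ey_0$, provided $C_0$ is large. For $y_0\le y\le ey_0$ it is $O(y_0^\varepsilon m(y_0))$. Since $m(y)\ge m(y_0)y/y_0$ and $\varepsilon+1\ge q$, we obtain \eqref{mode}.

The mode $\xi=0$ is absent for cusp forms and for $\lambda\ge1/4$. Otherwise $\rho$ is a multiple of $y^{-\sqrt{1-4\lambda}}$, and \eqref{mode} holds for $q<\sqrt{1-4\lambda}$. This is no restriction if $\lambda\le0$. If $0<\lambda<1/4$, lowering $u$ to degree $0$ shows that $\lambda$ is one of the finitely many Laplace eigenvalues in this interval. Let $q_X$ be the minimum of $1/2$ and of the corresponding numbers $\sqrt{1-4\lambda}$. \done

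\subsection{The threshold}

\noindent{\bf Proof of Theorem \ref{T4}.} 1. Let $n_0$ be the least integer with $n_0\ge4(1+|\lambda|)$. It is admissible, and we may assume that $\tau\ge n_0$. For $n\ge n_0$ we have $|\lambda|\le|n+m|+|m|$. So Lemma \ref{tail} and the Cauchy--Schwarz inequality give \eqref{H} for every $q<q_X$, and for every $q<1/2$ in the case of cusp forms. Proposition \ref{main} yields $\mathcal D(u)\le C\omega(R)^{2q}$ with $R\asymp\tau/(1+|\lambda|)$. Any $\theta'<2q\theta$ will do.

\smallskip
2. Place a cusp of width $1$ at $\infty$. Consider the Poincar\'e series
\[\mathcal P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(cz+d)^{-2k}e^{2\pi i\gamma z},\]
which is a holomorphic cusp form \cite{Iw}, and let $u_k=y^k\mathcal P/\|y^k\mathcal P\|$. By Shimizu's lemma, $|c|\ge1$ for all non-trivial cosets. So on the line $y=2$ these cosets contribute $O(4^{-k})$, and the first Fourier coefficient $c_k$ of $\mathcal P$ tends to $1$. By unfolding, $\|y^k\mathcal P\|^2=c_k\int_0^\infty y^{2k-2}e^{-4\pi y}dy$.

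Let $W_n(y)e^{2\pi ix}$ be the first Fourier mode of $u_n$, and put $\nu_n=|W_n|^2y^{-2}dy$ on $(0,\infty)$. Then $\nu_k$ has mass $c_k$, and $\int y^qd\nu_k\asymp k^q$ uniformly in $q\in[0,1/2]$.

The first modes satisfy \eqref{ladder}, and hence \eqref{wave}. Each $W_n$ is $y^ke^{-2\pi y}$ times a polynomial, so we may integrate \eqref{wave} by parts against $y^q$. Since $-\Delta y^q=q(1-q)y^q$, the moments $\int y^qd\nu_n$ satisfy \eqref{rec} with $\sigma=q(1-q)$. Put $\nu=\nu_\tau$ and $J=\tau y/k^2$. By Lemma \ref{hahn} and $\tau/k\to\infty$, the mass of $\nu$ tends to $1$, and
\begin{equation}\label{mom}
\frac c{1-2q}\le\liminf_{k\to\infty}\int J^qd\nu\le\limsup_{k\to\infty}\int J^qd\nu<\infty\qquad(1/4\le q<1/2),
\end{equation}
with $c>0$ independent of $q$.

Suppose that $|u_\tau|^2\mathcal A\to\mathcal A/\mathcal A(X)$. The limit is a probability measure, so for each $t\ge1$ the mass of $u_\tau$ in the part $\{y>t\}$ of our cusp tends to $1/(t\mathcal A(X))$. By Parseval's identity, this mass is at least $\nu(y>t)$. As $J=O(y)$, we get $\limsup\nu(J>t)\le C_1/t$ for every $t>0$.

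By \eqref{mom}, also $\nu(J>t)\le C_{q'}t^{-q'}$ for $q<q'<1/2$ and large $k$. This allows us to pass to the upper limit under the integral:
\[\limsup\int J^qd\nu=\limsup\int_0^\infty qt^{q-1}\nu(J>t)\,dt\le1+C_1 .\]
For $q$ close to $1/2$ this contradicts \eqref{mom}.

\smallskip
3. Suppose that no mass escapes, and let $\langle a\rangle=0$. By Theorem \ref{T1}, $\mu_\tau(a)=\mu_0(b)+O(1/s)$. By Lemma \ref{avg}, the $m$th Fourier coefficient of $b$ in $\beta$ is $O\big((1+|m|)^{-2}\min(1,\hy^{1/2}\omega(e^r))\big)$. The Cauchy--Schwarz inequality gives
\[|\mu_0(b)|^2\le C\int_X\min(1,\hy\,\omega(e^r)^2)\,|u_0|^2d\mathcal A .\]
Since the measures $|u_0|^2\mathcal A$ are tight, this tends to $0$ as $r\to\infty$.

Conversely, suppose that along a subsequence $\mu_0$ converges, on compactly supported observables, to a limit of mass $m_0<1$. The limit is a positive measure, by Proposition \ref{pdo}. Choose $a\in C_0^\infty(X)$ with $0\le a\le1$ and $\langle a\rangle>m_0$. For fixed $B$ the function $b$ has compact support and $0\le b\le1$. So Theorem \ref{T1} gives $\limsup\mu_{[Bs]}(a)\le m_0$ along the subsequence. The same inequality then holds if $B$ tends to infinity slowly enough, and QUE fails for this choice of $\tau=[Bs]$. \done

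\end{document}
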